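\documentclass[oneside,reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\Om{\Omega}
\newcommand\Y{\mathbf Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two-locus clines under strong recombination]{A short proof of the global stability of two-locus clines under strong recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reaction-diffusion system for two diallelic loci under additive, spatially varying selection in a bounded habitat. Su, Lam, and B\"urger proved that, for strong recombination and noncritical selection strength, one equilibrium attracts every solution in which all alleles are initially present. This equilibrium is a two-locus cline precisely when each locus would maintain a cline on its own. We give a short proof of their theorem. A comparison argument for the log-odds of the allele frequencies brings every solution close to the pair of one-locus equilibria. In the polymorphic case, the flow contracts there in $L^2$, which yields existence, uniqueness, and exponential convergence together. Neither persistence theory nor the theory of attractors is needed.
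\end{abstract}
\maketitle

\section{Introduction}
When an allele is favored in one part of a habitat and selected against in another, migration and selection may balance in a stationary, nonconstant profile of its frequency, called a cline. Haldane \cite{Haldane} described this balance by a diffusion equation. For one diallelic locus without dominance, the work of Henry \cite{Henry} and of Lou and Nagylaki \cite{LN} gives a complete picture: all nontrivial solutions approach the same equilibrium, which is a cline exactly when selection exceeds a threshold.

With two loci, migration creates linkage disequilibrium, through which selection at either locus acts on the other. This effect was explored numerically by Slatkin \cite{Slatkin} and, for a step environment on the line, by B\"urger \cite{Burger} with perturbation methods. Su, Lam, and B\"urger \cite{SLB} developed the rigorous theory on bounded domains. Their main theorem \cite[Theorem 7.1]{SLB} determines the global dynamics under strong recombination. Its proof passes through eleven auxiliary results. It uses a quasilinear equation for a normalized disequilibrium, the dependence of clines and principal eigenvalues on the selection coefficient, semigroup estimates in interpolation spaces, and results on asymptotically autonomous equations. The two-locus cline is obtained from a compact attractor and a fixed-point theorem for uniformly persistent semiflows, and its attractivity is then shown separately.

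Our purpose is to prove the same theorem with two short lemmas and an energy estimate. Apart from standard parabolic theory, we quote only the one-locus theorem, which already enters the statement. There are three simplifications. First, we bound the disequilibrium by a spatially constant supersolution of its own linear equation. Second, one barrier shows that the one-locus attractor is robust under small time-dependent changes of selection, whether it is trivial or a cline, degenerate or not. Third, we compare two arbitrary solutions, rather than a solution and a previously constructed equilibrium. Comparing a solution with its own time translates then shows that it converges, so no separate existence proof is required.

From \cite{SLB} we retain the idea of regarding disequilibrium as a perturbation of the selection coefficients, and a Harnack-type gradient bound, which we prove below. The general plan of entering a small neighborhood and then using linear stability is also theirs, and is familiar from Smith and Waltman \cite{SW}. Our barrier expresses the concavity of the selection term. This property underlies the uniqueness results of Henry \cite{Henry} and, for time-periodic fitnesses, of Hess and Weinberger \cite{HW}. The log-odds variable and the use of time translates for contracting flows are classical devices.

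Section \ref{sec:model} describes the model, and Section \ref{sec:prelim} lists the quoted results. The theorem is stated and proved in Section \ref{sec:strong}. Section \ref{sec:disc} comments on its scope, including the boundary smoothness that is implicit in its assertion of $C^2$ convergence.

\section{Model}\label{sec:model}
The habitat is a bounded, connected, open set $\Om\subset\mathbb R^n$ with $C^2$ boundary. \emph{Every differential equation on $\Om$ below carries homogeneous Neumann boundary conditions.} We write $\|\cdot\|$ for the supremum norm on $\bar\Om$, $\|\cdot\|_2$ for the norm of $L^2(\Om)$, and $w(t)$ for $w(\cdot,t)$.

\subsection{Evolutionary equations}
Selection at the two loci is given by functions $\alpha$ and $\beta$, for which we assume:

\smallskip
\noindent{\bf (A)} For some $\gamma\in(0,1)$, each of $\alpha$ and $\beta$ belongs to $C^\gamma(\bar\Om)$ and takes both signs.
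\smallskip

The frequencies $p_1,\dots,p_4$ of the gametes $AB$, $Ab$, $aB$, $ab$ obey
\begin{equation}\label{gametes}
\partial_tp_i=\Delta p_i+\la p_i\Bigl(s_i-\sum_js_jp_j\Bigr)-\sigma_i\rho D,
\qquad D=p_1p_4-p_2p_3 .
\end{equation}
Here $s_1=-s_4=\frac12(\alpha+\beta)$, $s_2=-s_3=\frac12(\alpha-\beta)$, and $\sigma=(1,-1,-1,1)$. The parameters $\la>0$ and $\rho=1/\ep>0$ measure selection and recombination relative to diffusion. In terms of the linkage disequilibrium $D$ and the frequencies $p=p_1+p_2$ and $q=p_1+p_3$ of $A$ and $B$, the system becomes
\begin{subequations}\label{sys}
\begin{align}
\partial_tp&=\Delta p+\la\alpha\,p(1-p)+\la\beta D,\label{sys-p}\\
\partial_tq&=\Delta q+\la\beta\,q(1-q)+\la\alpha D,\label{sys-q}\\
\partial_tD&=\Delta D+2\nabla p\cdot\nabla q+(k-\rho)D,\label{sys-D}
\end{align}
\end{subequations}
where $k=\la\alpha(1-2p)+\la\beta(1-2q)$.

\subsection{Basic properties}
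The state space $\Y$ consists of those $U=(p,q,D)\in[C(\bar\Om)]^3$ for which the four gamete frequencies
\begin{equation}\label{four}
pq+D,\qquad p(1-q)-D,\qquad (1-p)q-D,\qquad (1-p)(1-q)+D
\end{equation}
are nonnegative. A state is \emph{internal} if they are positive on $\bar\Om$. The reaction terms in \eqref{gametes} are polynomial and leave the simplex invariant, so \eqref{sys} generates a continuous semiflow on $\Y$. Let $\Y_0$ be the set of states in which one of the four allele frequencies $p$, $1-p$, $q$, $1-q$ vanishes identically. By \eqref{four}, every state satisfies
\begin{equation}\label{basic}
|D|\le\min\{p,1-p,q,1-q\},\qquad |k|\le M:=\la(\|\alpha\|+\|\beta\|).
\end{equation}

\section{Preliminaries}\label{sec:prelim}
\subsection{Linear estimates}\label{sec:linear}
At time $1$, the Neumann heat kernel lies between two positive constants (see, e.g., \cite{CK,Davies}). Since the heat flow preserves constant bounds, there is $C_1=C_1(\Om)$ such that
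\begin{equation}\label{heat}
C_1^{-1}\int_\Om f\le e^{\tau\Delta}f\le C_1\int_\Om f
\qquad\text{for } f\ge0 \text{ and }\tau\ge1 .
\end{equation}
The parabolic $L^p$ estimate \cite[Chapter VII]{Lieberman} and Sobolev embedding provide $C_2=C_2(\Om,\gamma)$ such that solutions of $\partial_tw-\Delta w=f$ satisfy
\begin{equation}\label{smooth}
\|w(t)\|_{C^{1+\gamma}(\bar\Om)}\le C_2\sup_{t-1\le s\le t}\bigl(\|w(s)\|+\|f(s)\|\bigr).
\end{equation}

Fix $\ep$ and apply \eqref{smooth}, and then the Schauder estimates \cite[Chapter IV]{Lieberman}, to \eqref{gametes}. It follows that every orbit $\{U(t):t\ge2\}$ is bounded in $C^{1+\gamma}(\bar\Om)$ and in $C^{2+\gamma}$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{upgrade}
\text{a solution that converges in $L^2(\Om)$ also converges in $C^1(\bar\Om)$ and in $C^2$.}
\end{equation}
As usual, the Schauder estimates hold up to the boundary when $\partial\Om\in C^{2+\gamma}$, and then ``in $C^2$'' means in $C^2(\bar\Om)$. For a boundary that is only $C^2$, it means in $C^2_{\rm loc}(\Om)$. Remark \ref{rem:boundary} shows that this distinction cannot be avoided.

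\subsection{One-locus theory}
Let $h\in C^\gamma(\bar\Om)$ take both signs, and consider
\begin{equation}\label{one}
\partial_tz=\Delta z+\la h\,z(1-z).
\end{equation}

\begin{theorem}[{\cite[Section 10.1]{Henry}, \cite[Theorem 2.1]{LN}}]\label{thm:one}
For each $\la>0$, equation \eqref{one} has an equilibrium $\theta_h$ that is the uniform limit of every solution with initial value in $C(\bar\Om;[0,1])\setminus\{0,1\}$. There is a threshold $\la_h\in[0,\infty)$ such that $\theta_h\equiv0$ or $\theta_h\equiv1$ if $\la\le\la_h$, and $0<\theta_h<1$ on $\bar\Om$ if $\la>\la_h$. If $\la\ne\la_h$, the smallest Neumann eigenvalue of $-\Delta-\la h(1-2\theta_h)$ is positive.
\end{theorem}

Suppose $\la\neq\la_h$. The quadratic form of this operator is bounded below both by a positive multiple of $\|\varphi\|_2^2$ and by $\|\nabla\varphi\|_2^2-\la\|h\|\|\varphi\|_2^2$. A suitable convex combination bounds it below by $2\mu\|\varphi\|_{H^1}^2$ for some $\mu>0$. Hence, for all $\varphi\in H^1(\Om)$,
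\begin{equation}\label{coercive}
\int_\Om\bigl(|\nabla\varphi|^2-V\varphi^2\bigr)\ge\mu\|\varphi\|_{H^1}^2
\qquad\text{whenever }\ \|V-\la h(1-2\theta_h)\|\le\mu .
\end{equation}

\section{Strong recombination}\label{sec:strong}
Put $\la_A=\la_\alpha$ and $\la_B=\la_\beta$. We shall prove the following result.

\begin{theorem}[Su, Lam, and B\"urger {\cite[Theorem 7.1]{SLB}}]\label{thm:main}
Assume {\rm (A)}, and let $\la>0$ differ from $\max\{\la_A,\la_B\}$. There is $\ep_0>0$ such that, for each $\ep\in(0,\ep_0]$, all solutions of \eqref{sys} starting in $\Y\setminus\Y_0$ converge, in $C^1(\bar\Om)$ and in $C^2$, to the same equilibrium $\hat U=(\hat p,\hat q,\hat D)$.

\noindent{\rm (a)} If $\la<\max\{\la_A,\la_B\}$, then $\hat U=(\theta_\alpha,\theta_\beta,0)\in\Y_0$, and no equilibrium is internal.

\noindent{\rm (b)} If $\la>\max\{\la_A,\la_B\}$, then $\hat U$ is the unique internal equilibrium, and
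\begin{equation}\label{order}
\|\hat p-\theta_\alpha\|_{C^1(\bar\Om)}+\|\hat q-\theta_\beta\|_{C^1(\bar\Om)}+\|\hat D\|=O(\ep)
\qquad\text{as }\ep\to0.
\end{equation}
\end{theorem}

From now on, all solutions of \eqref{sys} start in $\Y\setminus\Y_0$. A statement holds \emph{eventually} if it holds for all $t$ beyond a time that may depend on $\ep$ and on the solution. The constants $K$, $\mu$, $\eta$, and $C$ below depend on neither.

\subsection{Two comparison lemmas}
We measure the distance of each locus from fixation by
\[
m_A(t)=\min_{\bar\Om}\min\{p(t),1-p(t)\},\qquad
m_B(t)=\min_{\bar\Om}\min\{q(t),1-q(t)\}.
\]
The first lemma is a variant of \cite[Lemmas 7.4 and 7.6]{SLB}.

\begin{lemma}\label{lem:D}
There is $K>0$ such that, for $t\ge2$, both $m_A(t)$ and $m_B(t)$ are positive and
\begin{equation}\label{grad}
\|\nabla p(t)\|\le Km_A(t),\qquad \|\nabla q(t)\|\le Km_B(t).
\end{equation}
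If $\rho\ge6M$, then eventually
\begin{equation}\label{Dbound}
\|D(t)\|\le5K^2\ep\,m_A(t)\,m_B(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be any of the four allele frequencies. By \eqref{basic}, $|\partial_tw-\Delta w|\le Mw$, so
\begin{equation}\label{sandwich}
e^{-M\tau}e^{\tau\Delta}w(s)\le w(s+\tau)\le e^{M\tau}e^{\tau\Delta}w(s)
\qquad\text{for } s,\tau\ge0 .
\end{equation}
Since $w(0)\not\equiv0$, \eqref{heat} shows that $w(t)>0$ on $\bar\Om$ for $t\ge1$. Let $t\ge2$ and $I=\int_\Om w(t-2)$. By \eqref{heat} and \eqref{sandwich}, $w$ lies between $C_1^{-1}e^{-2M}I$ and $C_1e^{2M}I$ on $\bar\Om\times[t-1,t]$. Thus \eqref{smooth} gives $\|\nabla w(t)\|\le K\min_{\bar\Om}w(t)$ with $K=C_2(1+M)C_1^2e^{4M}$. This proves \eqref{grad}.

Put $m=m_Am_B$. In \eqref{sys-D} we have $k\le M$ and $|2\nabla p\cdot\nabla q|\le2K^2m$ for $t\geq2$. Comparing $\pm D$ with the solution of $y'=-(\rho-M)y+2K^2m$, $y(2)=1$, we obtain
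\[
\|D(t)\|\le e^{-(\rho-M)(t-2)}+2K^2\int_2^te^{-(\rho-M)(t-s)}m(s)\,ds .
\]
The lower bound in \eqref{sandwich} implies $m(s)\le e^{2M(t-s)}m(t)$ for $s\le t$. Therefore
\[
\frac{\|D(t)\|}{m(t)}\le\frac{e^{-(\rho-3M)(t-2)}}{m(2)}+\frac{2K^2}{\rho-3M}
\]
if $\rho\ge6M$. The first term tends to $0$, and the second is at most $4K^2\ep$.
\end{proof}

The second lemma concerns a single locus and allows $\la=\la_h$. For perturbations that tend to zero, compare \cite[Lemma 2.5]{LN}.

\begin{lemma}\label{lem:robust}
Let $h\in\{\alpha,\beta\}$ and $\la>0$. For every $\eta>0$ there is $\delta>0$ with the following property. If $0<w<1$ and $|g|\le\delta$ on $\bar\Om\times[t_0,\infty)$, and
\begin{equation}\label{perturbed}
\partial_tw=\Delta w+\bigl(\la h(x)+g(x,t)\bigr)w(1-w),
\end{equation}
then eventually $\|w(t)-\theta_h\|\le\eta$.
\end{lemma}

\begin{proof}
By the symmetry $(w,h,g,\theta_h)\mapsto(1-w,-h,-g,1-\theta_h)$, it suffices to show that eventually $w\le\theta_h+\eta$. This is trivial if $\theta_h\equiv1$. Otherwise we may decrease $\eta$ so that $\theta_h+\eta<1$ on $\bar\Om$.

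For any function $w$ with values in $(0,1)$, the log-odds $u=\log\frac{w}{1-w}$ satisfy
\[
\frac{\partial_tw-\Delta w}{w(1-w)}=\mathcal N[u]:=\partial_tu-\Delta u+\tanh(u/2)\,|\nabla u|^2 .
\]
Let $u$ be the log-odds of the given solution, and $v$ those of the solution of \eqref{one} with $z(0)=\theta_h+\eta$. By Theorem \ref{thm:one}, there is $T>0$ with $v(T)<v(0)$ on $\bar\Om$. Choose $\delta>0$ such that
\[
v(T)\le v(0)-2\delta T .
\]
Because $\tanh$ is increasing, for every constant $c\ge0$ the function $\bar v(s)=v(s)+c+\delta s$ satisfies
\[
\mathcal N[\bar v]\ge\mathcal N[v]+\delta=\la h+\delta\qquad\text{for } s>0.
\]
Thus $\bar v$ is the log-odds of a supersolution of \eqref{perturbed}, which may be started at any time $t\ge t_0$. With $c=c(t):=\|(u(t)-v(0))_+\|$, comparison gives
\[
u(t+T)\le v(T)+c(t)+\delta T\le v(0)+c(t)-\delta T .
\]
Hence $c(t+T)\le(c(t)-\delta T)_+$ for all $t\ge t_0$. Since $c$ is bounded on $[t_0,t_0+T]$, it eventually vanishes, which means that $w(t)\le\theta_h+\eta$.
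\end{proof}

We now combine the lemmas. Equations \eqref{sys-p} and \eqref{sys-q} have the form \eqref{perturbed} with
\[
g_A=\frac{\la\beta D}{p(1-p)},\qquad g_B=\frac{\la\alpha D}{q(1-q)}.
\]
Since $p(1-p)\ge m_A/2$ and $q(1-q)\ge m_B/2$, \eqref{Dbound} shows that eventually
\begin{equation}\label{gbound}
\|g_A(t)\|\le10MK^2\ep\,m_B(t),\qquad \|g_B(t)\|\le10MK^2\ep\,m_A(t).
\end{equation}
By Lemma \ref{lem:robust}, for every $\eta>0$ there is therefore $\ep_1(\eta)\in(0,1/(6M)]$ such that, if $\ep\le\ep_1(\eta)$, every solution eventually satisfies
\begin{equation}\label{near}
\max\bigl\{\|p(t)-\theta_\alpha\|,\ \|q(t)-\theta_\beta\|,\ \|g_A(t)\|,\ \|g_B(t)\|\bigr\}\le\eta .
\end{equation}

\subsection{Convergence to a boundary equilibrium}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
After relabeling loci and alleles, we may assume that $\la<\la_B$ and $\theta_\beta\equiv0$. Take $\mu$ from \eqref{coercive} for $h=\beta$, put $\eta=\mu/(M+1)$, and let $\ep\le\ep_0:=\ep_1(\eta)$.

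We have $\partial_tq=\Delta q+Vq$ with $V=(\la\beta+g_B)(1-q)$. By \eqref{near}, eventually $\|V-\la\beta\|\le\mu$, and then \eqref{coercive} gives $\frac{d}{dt}\|q\|_2^2\le-2\mu\|q\|_2^2$. Thus $q(t)\to0$ in $L^2$, and in particular $m_B(t)\to0$. By \eqref{Dbound} and \eqref{gbound}, $D(t)$ and $g_A(t)$ tend to $0$ uniformly. Lemma \ref{lem:robust} now applies to $p$ with every tolerance, so $p(t)\to\theta_\alpha$ uniformly.

By \eqref{upgrade}, the solution converges in the stated sense to the equilibrium $(\theta_\alpha,0,0)\in\Y_0$. An internal equilibrium would be a solution in $\Y\setminus\Y_0$ with a different limit, so there is none.
\end{proof}

\subsection{Existence and global stability of the two-locus cline}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $\mu$ so that \eqref{coercive} holds for both $h=\alpha$ and $h=\beta$. Fix a positive $\eta\le\mu/(2M)$ that is smaller than the minima of $\theta_\alpha$, $1-\theta_\alpha$, $\theta_\beta$, and $1-\theta_\beta$. Let $\ep\le\ep_0$, where $\ep_0>0$ is chosen so that
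\begin{equation}\label{eps0}
\ep_0\le\ep_1(\eta),\qquad 5K^2\ep_0<1,\qquad
\frac1{\ep_0}\ge M+\frac\mu2+\frac{2(M+K)^2}{\mu}.
\end{equation}

\emph{Contraction.} Let $U$ and $\tilde U$ be solutions that satisfy \eqref{near} for $t\ge t_0\ge2$. Their difference $(\varphi,\psi,\chi)=U-\tilde U$ solves
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\varphi&=\Delta\varphi+\la\alpha(1-p-\tilde p)\varphi+\la\beta\chi,\\
\partial_t\psi&=\Delta\psi+\la\beta(1-q-\tilde q)\psi+\la\alpha\chi,\\
\partial_t\chi&=\Delta\chi+(k-\rho)\chi+2\nabla q\cdot\nabla\varphi+2\nabla\tilde p\cdot\nabla\psi
-2\la\tilde D(\alpha\varphi+\beta\psi).
\end{aligned}
\end{equation}
Multiply these equations by $\varphi$, $\psi$, and $\chi$, integrate, and add. Since $2M\eta\le\mu$, \eqref{coercive} applies to the first two. In the third, $|\nabla q|,|\nabla\tilde p|\le K/2$ by \eqref{grad}, and $|\tilde D|\le1/2$. With $N^2=\|\varphi\|_{H^1}^2+\|\psi\|_{H^1}^2$, we obtain
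\begin{equation}\label{energy}
\begin{aligned}
\frac12\frac{d}{dt}\|U-\tilde U\|_2^2
&\le-\mu N^2+2(M+K)N\|\chi\|_2-(\rho-M)\|\chi\|_2^2\\
&\le-\frac\mu2\bigl(N^2+\|\chi\|_2^2\bigr)\le-\frac\mu2\|U-\tilde U\|_2^2,
\end{aligned}
\end{equation}
where the second step uses Young's inequality and \eqref{eps0}. Hence
\begin{equation}\label{contract}
\|U(t)-\tilde U(t)\|_2^2\le3|\Om|\,e^{-\mu(t-t_0)}\qquad\text{for }t\ge t_0 .
\end{equation}

\emph{Existence and convergence.} Any solution $U$ satisfies \eqref{near} from some time $t_0\ge2$ on. All its translates $\tilde U(t)=U(t+\tau)$, $\tau\ge0$, do so with the same $t_0$. By \eqref{contract}, $U(t)$ is Cauchy in $L^2$ as $t\to\infty$. By \eqref{upgrade}, it converges in the stated sense to some $\hat U\in\Y$, which is an equilibrium because the semiflow is continuous. Applying \eqref{contract} to two arbitrary solutions shows that they have the same limit. In particular, no other equilibrium lies in $\Y\setminus\Y_0$.

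\emph{Properties of the limit.} The functions $\hat p$ and $\hat q$ are within $\eta$ of $\theta_\alpha$ and $\theta_\beta$, so they take values in $(0,1)$. Thus Lemma \ref{lem:D} applies to the stationary solution $\hat U$ and gives
\[
\|\hat D\|\le5K^2\ep\,m_Am_B<m_Am_B .
\]
Consequently $\|\hat D\|=O(\ep)$, and all four quantities in \eqref{four} are positive, so $\hat U$ is internal.

Finally, $\varphi=\hat p-\theta_\alpha$ solves
\[
-\Delta\varphi=\la\alpha(1-\hat p-\theta_\alpha)\varphi+\la\beta\hat D .
\]
Testing with $\varphi$ and using \eqref{coercive} gives $\|\varphi\|_2=O(\ep)$. From \eqref{smooth} we get $\|\varphi\|_{C^1}\le C(\|\varphi\|+\ep)$. The interpolation inequality $\|\varphi\|\le\kappa\|\varphi\|_{C^1}+C_\kappa\|\varphi\|_2$, with $\kappa=1/(2C)$, now yields $\|\varphi\|_{C^1}=O(\ep)$. The same argument applies to $\hat q-\theta_\beta$, and \eqref{order} follows.
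\end{proof}

\section{Discussion}\label{sec:disc}
The proof gives some quantitative information beyond Theorem \ref{thm:main}. In case (b), \eqref{contract} shows that every solution approaches the cline in $L^2$ at the exponential rate $\mu/2$, which does not depend on the recombination rate. Moreover, the linearization at $\hat U$ is \eqref{diff} with its coefficients evaluated at $U=\tilde U=\hat U$. The computation \eqref{energy} therefore also proves linear stability, with a spectral gap of at least $\mu/2$.

As in \cite{SLB}, the value $\la=\max\{\la_A,\la_B\}$ is excluded. Both lemmas and \eqref{near} remain valid there, so solutions eventually stay in a neighborhood of $(\theta_\alpha,\theta_\beta,0)$ that shrinks to this point as $\ep\to0$. However, \eqref{coercive} fails at a critical locus, and we make no claim about convergence in that case.

We close with the convention made after \eqref{upgrade}.

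\begin{remark}\label{rem:boundary}
In \cite{SLB}, convergence in $C^2(\bar\Om)$ is deduced from parabolic regularity, while the boundary is described as $C^2$. Slightly more smoothness is implicit in that step, because otherwise the limit itself may fail to belong to $C^2(\bar\Om)$. The following example, which plays no role in the proof, shows this.

On a small upper half-disc in $\mathbb C$, let $\ell(\zeta)=\log\log(i/\zeta)$ and $F(\zeta)=\zeta+\zeta^2\ell(\zeta)$. As $\zeta\to0$, we have $F'\to1$ and $F''/F'=2\ell+o(1)$, where $\operatorname{Im}\ell\to0$ and $\operatorname{Re}\ell\to\infty$. Thus $F$ is conformal and the image of the diameter has continuous curvature, but $(F^{-1})''$ is unbounded. Let $\Om$ be a bounded $C^2$ domain that agrees near $0$ with the image of the half-disc. Take a smooth radial cutoff $\xi$ with small support and $\xi=1$ near $0$. Put $\theta(F(\zeta))=\frac12+\xi(\zeta)\operatorname{Re}\zeta$, and $\theta=\frac12$ elsewhere.

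Then $\theta$ satisfies the Neumann condition and is harmonic near $0$, where its Hessian is unbounded. The function $\alpha=-\Delta\theta/[\la\theta(1-\theta)]$ is smooth, and it takes both signs because $\int_\Om\Delta\theta=0$ and $\theta$ is not constant. Hence $\theta_\alpha=\theta\notin C^2(\bar\Om)$. For any $\beta$ with $\la_B>\la$, this function is the first component of the limit in Theorem \ref{thm:main}(a).
\end{remark}

\begin{thebibliography}{99}
\bibitem{Burger} R. B\"urger, Two-locus clines on the real line with a step environment, \emph{Theor. Popul. Biol.} 117 (2017), 1--12; arXiv:1708.03499.
\bibitem{CK} M. Choulli and L. Kayser, Gaussian lower bound for the Neumann Green function of a general parabolic operator, \emph{Positivity} 19 (2015), 625--646; arXiv:1301.2906.
\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
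\bibitem{Haldane} J. B. S. Haldane, The theory of a cline, \emph{J. Genet.} 48 (1948), 277--284.
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HW} P. Hess and H. Weinberger, Convergence to spatial-temporal clines in the Fisher equation with time-periodic fitnesses, \emph{J. Math. Biol.} 28 (1990), 83--98.
\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LN} Y. Lou and T. Nagylaki, A semilinear parabolic system for migration and selection in population genetics, \emph{J. Differential Equations} 181 (2002), 388--418.
\bibitem{Slatkin} M. Slatkin, Gene flow and selection in a two-locus system, \emph{Genetics} 81 (1975), 787--802.
\bibitem{SW} H. L. Smith and P. Waltman, Perturbation of a globally stable steady state, \emph{Proc. Amer. Math. Soc.} 127 (1999), 447--453.
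\bibitem{SLB} L. Su, K.-Y. Lam, and R. B\"urger, Two-locus clines maintained by diffusion and recombination in a heterogeneous environment, \emph{J. Differential Equations} 266 (2019), 7909--7947; arXiv:1808.03665. Statement numbers refer to the arXiv version.
\end{thebibliography}
\end{document}
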